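\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Boundedness for the Keller--Segel system: a short proof]
{A short proof of boundedness for the parabolic-parabolic Keller--Segel system on the plane with subcritical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that nonnegative solutions of the parabolic-parabolic Keller--Segel system on the plane, with signal degradation and mass less than $8\pi$, are bounded uniformly in time. Hosono (2026) obtained this for radial solutions by joining exterior and interior estimates. Our proof is much shorter and needs neither localization nor symmetry. A sharp Gagliardo--Nirenberg inequality bounds the absolute value of the modified free energy by the square root of its dissipation. The energy therefore obeys a Riccati inequality, which bounds it from both sides. An $L^2$ estimate and heat kernel smoothing finish the proof.
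\end{abstract}
\maketitle

\section{Introduction}
The Keller--Segel system \cite{KS} models cells that diffuse and are attracted by a chemical which they produce themselves. We consider its parabolic-parabolic form on the plane,
\begin{equation}\label{KS}
\left\{
\begin{aligned}
&\partial_tu-\Delta u+\nabla\cdot(u\nabla v)=0, && t>0,\ x\in\R^2,\\
&\tau\partial_tv-\Delta v+\lambda v=u, && t>0,\ x\in\R^2,\\
&(u,v)(0,x)=(u_0,v_0)(x), && x\in\R^2,
\end{aligned}
\right.
\end{equation}
with $\tau,\lambda>0$ and $u_0,v_0\ge0$. Here $u$ is the density of the cells and $v$ is the concentration of the chemical. The mass $M:=\|u_0\|_1$ is conserved. The question is whether the condition $M<8\pi$ keeps $u$ bounded as $t\to\infty$.

Global existence for $M<8\pi$ is due to Calvez and Corrias \cite{CC}, under entropy and moment conditions, and to Mizoguchi \cite{Mi} without them. See \cite{NO} for $M<4\pi$ and \cite{Ho1} for $M=8\pi$. On bounded domains, Nagai, Senba and Yoshida \cite{NSY} derived time-independent bounds from the free energy and the Trudinger--Moser inequality. On the plane the entropy $\int u\ln u$ has no lower bound, because mass can spread. Nagai's modified entropy $\int(1+u)\ln(1+u)$ from \cite{Na} is nonnegative, but the corresponding energy identity contains an error term of the size of $\|\nabla v\|_2^2$, which may accumulate in time.

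Boundedness was known for small data \cite{NSU}, and Hosono \cite[Theorem~1.1]{Ho2} recently proved it for all radial solutions with $M<8\pi$. His proof first bounds the solution outside a ball, using radial Sobolev inequalities, a heat kernel estimate on annuli and a sequence of cut-off energy estimates. Inside the ball it combines a localized free energy, ordinary differential equations in the radial variable and the Trudinger--Moser inequality.

We give a direct proof on the whole plane. It does not use symmetry, so the following statement contains Hosono's theorem.

\begin{theorem}\label{thm}
Let $\tau,\lambda>0$, and let $u_0\in L^1(\R^2)$ and $v_0\in H^1(\R^2)$ be nonnegative with
\[
M=\|u_0\|_1<8\pi .
\]
Then the nonnegative global solution $(u,v)$ of \eqref{KS} satisfies, for every $t_0>0$,
\[
\sup_{t\ge t_0}\bigl(\|u(t)\|_\infty+\|\nabla v(t)\|_\infty\bigr)<\infty .
\]
\end{theorem}

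As in \cite{Ho2}, the theorem is stated for the global solution. Remark~\ref{rem} shows that a few more lines also give global existence, so nothing depends on the known global existence theorems.

\medskip
\noindent\textbf{Sketch of the proof of Theorem \ref{thm}.}
Integrals without a domain are taken over $\R^2$ with respect to $x$. Put
\[
w:=1+u,\qquad \xi:=\ln w-v,
\]
and define the modified free energy and its dissipation by
\begin{align*}
\F&:=\int w\ln w-\int uv+\frac12\|\nabla v\|_2^2+\frac\lambda2\|v\|_2^2,\\
\D&:=1+\int w|\nabla\xi|^2+\tau\|\partial_tv\|_2^2 .
\end{align*}
The constant $1$ is included for convenience. The main estimate is
\begin{equation}\label{main}
\int u^{3/2}\le C\sqrt{\D}.
\end{equation}
It comes from testing the second equation with a truncation of $\sqrt w$ and using the sharp Gagliardo--Nirenberg inequality of Del Pino and Dolbeault \cite{DD},
\begin{equation}\label{GN}
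\pi\int f^6\le\|\nabla f\|_2^2\int f^4,\qquad f\in H^1(\R^2).
\end{equation}
From \eqref{main} we get $|\F|+\|\nabla v\|_2^2\le C\sqrt\D$. Hence the dissipation absorbs the error term in the energy identity, and $\F'\le C-c\F^2$. A function that satisfies this inequality on a half-line is bounded above and below. Finally, \eqref{main} is exactly strong enough to close the $L^2$ estimate for $u$.

Several ideas are taken from earlier work. Blanchet, Carlen and Carrillo \cite{BCC} applied \eqref{GN} to $u^{1/4}$ in the parabolic-elliptic system. The closest precedent for \eqref{main} is due to Du, Wang and Zhang \cite{DWZ}. For a Keller--Segel--Navier--Stokes system on a bounded domain, with mass below $4\pi$, they bound $\|u\|_2^2$ by the dissipation. They do so by applying a version of \eqref{GN} to $(u+k)^{1/4}-k^{1/4}$, with $k$ proportional to $\|u\|_2^2$. Lemma~\ref{lem:u} is a whole-plane variant of their estimate, in which we truncate at the level $\D$ itself and need only the $L^{3/2}$ norm. Upper bounds for the energy in terms of the dissipation are used in both \cite{Ho2} and \cite{DWZ}. Our lower bound for $\F$ is the contrapositive of Winkler's blow-up argument \cite{Wi}. What we add is the observation that, for the modified energy, these estimates close on the whole plane at once. This removes the exterior and interior analysis, the Trudinger--Moser inequality and the Moser iteration.

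\medskip
Section~\ref{sec2} proves \eqref{main} and its consequence for $\F$. Section~\ref{sec3} bounds $\F$, and Section~\ref{sec4} proves Theorem~\ref{thm}. Appendix~\ref{app} contains a short proof of \eqref{GN}.

\section{Estimates in terms of the dissipation}\label{sec2}
We use the standard local theory of mild solutions; see \cite[Proposition~3.1]{Ho1} and its proof, which is written for $\tau=1$ and applies to any $\tau>0$. The solution is nonnegative and $\|u(t)\|_1=M$. By parabolic smoothing, $u$ and $v$ are $C^1$ functions of $t>0$ with values in $H^m(\R^2)$ for every $m$. This justifies the differentiations and integrations by parts below. We assume $M>0$, since otherwise $u\equiv0$ and the theorem is trivial. The letters $C$ and $c$ denote positive constants that may depend on $\tau$, $\lambda$, $u_0$, $v_0$ and $t_0$, but not on $t$.

Recall the heat kernel estimates
\begin{equation}\label{heat}
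\|\nabla^je^{s\Delta}h\|_q\le Cs^{-\frac j2-\frac1p+\frac1q}\|h\|_p,
\qquad j\in\{0,1\},\quad 1\le p\le q\le\infty,
\end{equation}
and Duhamel's formula
\begin{equation}\label{duh}
v(t)=e^{\frac{t-t_1}{\tau}(\Delta-\lambda)}v(t_1)
+\int_0^{(t-t_1)/\tau}e^{s(\Delta-\lambda)}u(t-\tau s)\dd s,
\qquad 0\le t_1\le t .
\end{equation}
Taking $t_1=0$ and using $H^1\subset L^2\cap L^3$, we obtain
\begin{equation}\label{vp}
\|v(t)\|_p\le\|v_0\|_p+CM\int_0^\infty e^{-\lambda s}s^{-1+\frac1p}\dd s\le C,
\qquad p=2,3 .
\end{equation}

The condition $M<8\pi$ enters through the next lemma.

\begin{lemma}\label{lem:u}
For all $t>0$ we have $\displaystyle\int u^{3/2}\le C\sqrt\D$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:u}]
Fix $t>0$, so that $\D\ge1$ is a number, and set
\[
f:=\bigl(w^{1/4}-\D^{1/4}\bigr)_+,\qquad g:=\bigl(w^{1/2}-\D^{1/2}\bigr)_+ .
\]
These are Lipschitz functions of $u$ that vanish at $u=0$, so they belong to $H^1(\R^2)$. Both $f^4$ and $g^2$ are at most $(w-\D)_+\le u$. The chain rule gives
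\[
\nabla g=2w^{1/4}\nabla f,\qquad \nabla\ln w\cdot\nabla g=8|\nabla f|^2 .
\]
Since $\ln w=\xi+v$, it follows that
\[
8\|\nabla f\|_2^2=2\int w^{1/4}\nabla\xi\cdot\nabla f+\int(-\Delta v)g .
\]
In the first integral only the set $\{w>\D\}$ contributes, and there $w^{1/4}\le\D^{-1/4}\sqrt w$. In the second we use $-\Delta v\le u-\tau\partial_tv$ and $0\le g\le\sqrt u$. The Cauchy--Schwarz inequality and the definition of $\D$ then give
\begin{equation}\label{a}
8\|\nabla f\|_2^2\le2\D^{1/4}\|\nabla f\|_2+\int u^{3/2}+\sqrt{\tau M\D}.
\end{equation}

Next, $u^{1/4}\le f+\min\{u,\D\}^{1/4}$. This is clear where $u\le\D$, and elsewhere the right-hand side equals $w^{1/4}$. Choose $\varepsilon>0$ with $(1+\varepsilon)M<8\pi$. Taking sixth powers, we find
\[
u^{3/2}\le(1+\varepsilon)f^6+C_\varepsilon\sqrt\D\,u .
\]
We integrate this and apply \eqref{GN}, with $\int f^4\le M$, to get
\begin{equation}\label{b}
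\int u^{3/2}\le\frac{(1+\varepsilon)M}{\pi}\|\nabla f\|_2^2+C\sqrt\D .
\end{equation}
The coefficient of $\|\nabla f\|_2^2$ here is less than $8$. Inserting \eqref{b} into \eqref{a} and using Young's inequality, we therefore obtain $\|\nabla f\|_2^2\le C\sqrt\D$. The claim now follows from \eqref{b}.
\end{proof}

\begin{lemma}\label{lem:F}
For all $t>0$ we have $|\F|+\|\nabla v\|_2^2\le C\sqrt\D$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:F}]
We bound each term of $\F$. Since $\ln w\le\min\{u,\sqrt u\}$, we have $0\le w\ln w\le u+u^{3/2}$. Lemma~\ref{lem:u}, \eqref{vp} and $\D\ge1$ give
\[
0\le\int w\ln w\le C\sqrt\D,\qquad
0\le\int uv\le\|u\|_{3/2}\|v\|_3\le C\sqrt\D .
\]
Testing the second equation of \eqref{KS} with $v$ and using \eqref{vp} again yields
\[
\|\nabla v\|_2^2+\lambda\|v\|_2^2=\int uv-\tau\int v\,\partial_tv\le C\sqrt\D .\qedhere
\]
\end{proof}

\section{Uniform-in-time energy estimates}\label{sec3}
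Fix $t_0>0$ from now on.

\begin{proposition}\label{prop}
For all $t\ge t_0$,
\begin{equation}\label{en}
\F'(t)+\tfrac12\D(t)\le C\qquad\text{and}\qquad|\F(t)|\le C .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop}]
Since $\nabla u-u\nabla v=w\nabla\xi+\nabla v$, the first equation of \eqref{KS} reads $\partial_tu=\nabla\cdot(w\nabla\xi+\nabla v)$. By mass conservation and the second equation,
\[
\F'=\int\xi\,\partial_tu+\int(-u-\Delta v+\lambda v)\,\partial_tv
=1-\D-\int\nabla v\cdot\nabla\xi .
\]
As $w\ge1$, we have $\|\nabla\xi\|_2\le\sqrt\D$. By Lemma~\ref{lem:F}, the last integral is thus at most $C\D^{3/4}\le\frac12\D+C$ in absolute value. This proves the first inequality in \eqref{en}.

Lemma~\ref{lem:F} also gives $\D\ge c\F^2$. Hence there are constants $a,K>0$ such that
\[
\F'\le-a\F^2\qquad\text{whenever }|\F|\ge K .
\]
In particular, $\F(t)\le\max\{\F(t_0),K\}$ for $t\ge t_0$. Suppose that $\F(t_1)\le-K$ for some $t_1\ge t_0$. Then $\F\le-K$ on $[t_1,\infty)$. On this half-line $1/\F$ is negative and satisfies $(1/\F)'\ge a$, which is impossible. Therefore $\F>-K$ on $[t_0,\infty)$.
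\end{proof}

\begin{remark}\label{rem}
The lower bound for $\F$ is the only step in the proof of Theorem~\ref{thm} that uses the solution being global. On a maximal existence interval $(0,T)$ it can be replaced by the following classical argument (cf.\ \cite{NSY,Mi}). Moser's inequality \cite{Mo} implies
\[
\int_\Omega e^z\le C|\Omega|\exp\Bigl(\frac{\|\nabla z\|_2^2}{16\pi}\Bigr)
\]
for bounded open $\Omega\subset\R^2$ and $z\in H^1_0(\Omega)$, with an absolute constant $C$. Take $\Omega=\{v>1\}$, $z=(v-1)_+$ and $\kappa=\|\nabla v\|_2^2/(16\pi)$. Then $|\Omega|\le C$ by \eqref{vp}. Since $u(z-\kappa)\le u\ln u-u+e^{z-\kappa}$, we get
\[
\int uv\le M+\int_\Omega uz\le\int w\ln w+M\kappa+C .
\]
As $M\kappa\le\frac12\|\nabla v\|_2^2$, this gives $\F\ge-C$. Section~\ref{sec4} then bounds $\|u\|_\infty+\|\nabla v\|_\infty$ on $[t_0,T)$ for $t_0<T$. By \cite[Proposition~3.1]{Ho1}, this quantity is unbounded near $T$ if $T<\infty$. So $T=\infty$.
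\end{remark}

\section{Uniform-in-time estimates for the solution}\label{sec4}
We first bound $u$ in $L^2$ and then apply \eqref{heat}.

\begin{lemma}\label{lem:L2}
We have $\sup_{t\ge t_0}\|u(t)\|_2<\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:L2}]
Let $y:=\|u\|_2^2>0$. Testing the first equation of \eqref{KS} with $2u$ and using $-\Delta v\le u-\tau\partial_tv$, we find
\[
y'+2\|\nabla u\|_2^2=-\int u^2\Delta v
\le\|u\|_{3/2}\|u\|_6^2+\tau\|\partial_tv\|_2\|u\|_4^2 .
\]
The usual Gagliardo--Nirenberg inequalities give $\|u\|_6^2\le Cy^{1/3}\|\nabla u\|_2^{4/3}$ and $\|u\|_4^2\le Cy^{1/2}\|\nabla u\|_2$. By Young's inequality and Lemma~\ref{lem:u},
\[
y'+\|\nabla u\|_2^2\le C\bigl(\|u\|_{3/2}^3+\|\partial_tv\|_2^2\bigr)y\le C_1\D y
\]
for some constant $C_1>0$. Nash's inequality $y\le CM\|\nabla u\|_2$ shows that $\|\nabla u\|_2^2\ge cy^2\ge cy\ln y$. Dividing by $y$, we arrive at
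\[
(\ln y)'+c\ln y\le C_1\D .
\]
By \eqref{en}, the function $G:=\ln y+2C_1\F$ therefore satisfies $G'+cG\le C$ on $[t_0,\infty)$. So $G$ is bounded above. Since $\F$ is bounded below, $\ln y$ is bounded above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By \eqref{heat} and \eqref{duh}, for $t\ge t_0$ and $p\le q$,
\begin{equation}\label{gv}
\|\nabla v(t)\|_q\le\|\nabla v(t_0)\|_q
+C\sup_{s\ge t_0}\|u(s)\|_p\int_0^\infty e^{-\lambda s}s^{-\frac12-\frac1p+\frac1q}\dd s .
\end{equation}
With $(p,q)=(2,4)$, Lemma~\ref{lem:L2} shows that $\|\nabla v(t)\|_4\le C$ for $t\ge t_0$.

Let $t_1>t_0$ and $S:=\max_{t_0\le t\le t_1}\|u(t)\|_\infty$, which is finite. On $[t_0,t_1]$,
\[
\|u\nabla v\|_3\le\|u\|_{12}\|\nabla v\|_4\le\|u\|_2^{1/6}S^{5/6}\|\nabla v\|_4\le CS^{5/6}.
\]
Write the first equation of \eqref{KS} as $\partial_tu=(\Delta-1)u+u-\nabla\cdot(u\nabla v)$. Duhamel's formula and \eqref{heat}, applied to $u\in L^2$ and $u\nabla v\in L^3$, give
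\[
S\le\|u(t_0)\|_\infty+C\int_0^\infty e^{-s}\bigl(s^{-1/2}+s^{-5/6}S^{5/6}\bigr)\dd s
\le C\bigl(1+S^{5/6}\bigr),
\]
with $C$ independent of $t_1$. Hence $\sup_{t\ge t_0}\|u(t)\|_\infty<\infty$. Finally, \eqref{gv} with $p=q=\infty$ bounds $\|\nabla v(t)\|_\infty$ for $t\ge t_0$.
\end{proof}

\appendix
\section{The sharp Gagliardo--Nirenberg inequality}\label{app}
Inequality \eqref{GN} is a special case of the main result of \cite{DD}, and equality holds for $f=(1+|x|^2)^{-1/2}$. For completeness we include a proof. It is the mass transport argument of Cordero-Erausquin, Nazaret and Villani \cite{CNV}, written for radial functions, where the transport map is explicit.

\begin{proof}[Proof of \eqref{GN}]
Symmetric decreasing rearrangement preserves $L^p$ norms and does not increase $\|\nabla f\|_2$ \cite[Lemma~7.17]{LL}. By this and density, we may assume that $f=f(r)\ge0$ is radial, smooth and compactly supported, with $f(0)>0$. Fix $a\in(0,1)$ and multiply $f$ by a constant so that $\int f^6=a$. Define $N$, $\theta$ and $\rho\ge0$ by
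\[
N(r):=\int_{|x|<r}f^6,\qquad\theta(s):=(1-s)^{-1/2}-1,\qquad\pi\rho(r)^2:=\theta(N(r)).
\]
Then $\rho\rho'/r=\theta'(N)f^6$ for $r>0$, so $\rho'+\rho/r\ge2\theta'(N)^{1/2}f^3$. We multiply by $f^4$ and integrate by parts to get
\[
\int\theta'(N)^{1/2}f^7\le-2\int\rho f^3f'
\le2\|\nabla f\|_2\Bigl(\int\rho^2f^6\Bigr)^{1/2}\le\frac2{\sqrt\pi}\|\nabla f\|_2 .
\]
The last step uses $\int\theta(N)f^6=\int_0^a\theta(s)\dd s\le1$. The same change of variables and H\"older's inequality give
\[
4\bigl(1-\sqrt{1-a}\bigr)^3=\Bigl(\int\theta'(N)^{1/3}f^6\Bigr)^3
\le\Bigl(\int\theta'(N)^{1/2}f^7\Bigr)^2\int f^4
\le\frac4\pi\|\nabla f\|_2^2\int f^4 .
\]
Thus
\[
\frac{\pi\bigl(1-\sqrt{1-a}\bigr)^3}{a}\int f^6\le\|\nabla f\|_2^2\int f^4 .
\]
Both sides are homogeneous of degree six in $f$, so this holds without the normalization. Letting $a\to1$ proves \eqref{GN}.
\end{proof}

\end{document}
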